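\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}_+}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{\bfseries Delaunay classification for the boundary Yamabe problem\\
with positive scalar and mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
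\maketitle

\begin{abstract}
We study conformally flat metrics on the half-space which have constant
positive scalar curvature, constant positive boundary mean curvature,
and a nonremovable singularity at one boundary point. No behavior is
prescribed at that point or at infinity. In every dimension $n\ge3$ we
prove axial symmetry and an explicit upper bound. For $n=3,4,5$ and
every ratio of the two curvatures, we show that the conformal factor is
either homogeneous or periodic in Emden--Fowler variables. The periodic
solutions form a single smooth Delaunay family, with exactly one member
for each necksize and for each Hamiltonian level between the
homogeneous value and zero. Such a classification was known when one of
the two curvatures vanishes. The case $n\ge6$ is left open.
\end{abstract}

\section{Introduction}

The solutions of a conformally invariant equation with one puncture are
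the models for its isolated singularities and for the ends of its
complete metrics. On manifolds with boundary, two such lists of models
are known.

For the interior equation
\[
 -\Delta u=u^{\frac{n+2}{n-2}},\qquad u>0
 \quad\text{in }\R^n\setminus\{0\},
\]
Caffarelli, Gidas and Spruck~\cite{CGS} proved that singular solutions
are radial. An ordinary differential equation then shows that
$|x|^{(n-2)/2}u$ is constant or periodic in $\log|x|$; see
also~\cite{KMPS}. By reflection, this covers half-space metrics with
minimal boundary.

The scalar-flat counterpart is
\[
 \Delta u=0\quad\text{in }\R^n_+,\qquad
 -\partial_nu=u^{\frac n{n-2}}
 \quad\text{on }\partial\R^n_+\setminus\{0\}.
\]
Caffarelli, Jin, Sire and Xiong~\cite{CJSX} obtained axial symmetry and
two-sided bounds. The reduced problem is still a partial differential
equation. Periodic solutions were constructed by DelaTorre, del Pino,
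Gonz\'alez and Wei~\cite{DDGW}, and the classification was completed
only recently, by Jin, Liao and Xiong~\cite{JLX} and by
Bogo~\cite{Bogo}.

We consider the problem in which both curvatures are present, studied
on compact manifolds by Escobar~\cite{Escobar} and by Han and
Li~\cite{HL}. With $\nu=(n-2)/2$, it reads
\begin{equation}\label{eq}
 \begin{cases}
 -\Delta u=f(u):=\nu(\nu+1)\kappa\,u^{\frac{n+2}{n-2}}
   &\text{in }\R^n_+,\\
 -\partial_nu=g(u):=\nu h\,u^{\frac n{n-2}}
   &\text{on }\partial\R^n_+\setminus\{0\}.
 \end{cases}
\end{equation}
The metric $u^{4/(n-2)}|\mathrm dx|^2$ has scalar curvature
$n(n-1)\kappa$ and boundary mean curvature $h$. We assume that both are
positive. After multiplying $u$ by a constant, we have
\begin{equation}\label{range}
 \kappa>0,\qquad h>0,\qquad \kappa+h^2=1.
\end{equation}
The two known cases are the endpoints $h=0$ and $h=1$.

Neither endpoint argument applies in between. Radial functions do not
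satisfy the boundary condition, so there is no phase plane to start
from. The interior equation is nonlinear, so the problem is not a
fractional equation for the trace. In particular, the difference of two
solutions sees a potential that depends on the angle as well as on
$\log|x|$.

Solutions are always positive and belong to
$C^2(\overline{\R^n_+}\setminus\{0\})$. We call $u$ \emph{singular} if
it is unbounded near the origin. Otherwise it extends to a smooth
solution on $\overline{\R^n_+}$, and by Li and
Zhu~\cite[Theorem~1.1]{LZ} it is a bubble
\begin{equation}\label{bubble}
 u(x)=\Bigl(\frac{2\varrho}
 {\kappa\varrho^2+|x-\xi+h\varrho e_n|^2}\Bigr)^{\nu},
 \qquad \varrho>0,\quad \xi\in\partial\R^n_+.
\end{equation}
Write $x=(x',x_n)=e^t\theta$, let $\beta\in[0,\pi/2]$ be the angle
between $\theta\in\Sp$ and $e_n$, and put $v(t,\theta)=|x|^\nu u(x)$.
Then \eqref{eq} becomes
\begin{equation}\label{cyl}
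 -v_{tt}-\Delta_\theta v+\nu^2v=f(v)\ \text{ in }\R\times\Sp,
 \qquad v_\beta=g(v)\ \text{ at }\beta=\pi/2.
\end{equation}
Functions of $(t,\beta)$ alone are called \emph{zonal}. Our first
theorem holds in all dimensions.

\begin{theorem}\label{symmetry}
Let $n\ge3$, and let $u$ be a singular solution of
\eqref{eq}--\eqref{range}. Then $v$ is zonal and nondecreasing in
$\beta$, and
\begin{equation}\label{sharp}
 u(x)\le|x|^{-\nu}\qquad(x\ne0).
\end{equation}
\end{theorem}

Let $m(t)$ be the mean of $v(t,\cdot)$ over $\Sp$. We call $\inf m$ the
\emph{necksize}. If $F$ and $G$ are the primitives of $f$ and $g$
vanishing at zero, the Hamiltonian
\[
 \cH=\int_{\Sp}\Bigl(\frac{v_t^2-|\nabla_\theta v|^2-\nu^2v^2}2
      +F(v)\Bigr)+\int_{\partial\Sp}G(v)
\]
does not depend on $t$. The second theorem lists all singular
solutions.

\begin{theorem}\label{classification}
Let $3\le n\le5$ and assume \eqref{range}.
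\begin{enumerate}
\item Problem \eqref{cyl} has exactly one positive solution $v_*$
independent of $t$. Denote its mean by $m_*$ and its Hamiltonian by
$H_*$. Then $H_*<0$.
\item For each $\eps\in(0,m_*)$ it has exactly one positive solution
$v_\eps$ with $m(0)=\min m=\eps$. This solution is even and periodic in
$t$. In a least period $T_\eps$, its mean has exactly two critical
points, both nondegenerate.
\item The singular solutions of \eqref{eq} are precisely
\[
 |x|^{-\nu}v_*(\theta)\qquad\text{and}\qquad
 |x|^{-\nu}v_\eps(\log|x|+\tau,\theta),
 \quad \eps\in(0,m_*),\ \tau\in[0,T_\eps).
\]
\item The family $v_\eps$ is smooth in $\eps$. Its Hamiltonian
$H(\eps)$ satisfies $H'<0$ and maps $(0,m_*)$ onto $(H_*,0)$. Moreover,
\[
 T_\eps\to\infty\quad(\eps\downarrow0),\qquad
 T_\eps\to2\pi/\omega\quad(\eps\uparrow m_*),
\]
where $-\omega^2$ is the first eigenvalue of the linearization at $v_*$
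on $\Sp$.
\end{enumerate}
\end{theorem}

Thus a singular solution is determined up to dilation by its
Hamiltonian, and $|x|^\nu u$ is bounded away from zero. The theorem
also lists all positive solutions on $\mathbb S^1\times\Sp$, whatever
the length of the circle. Corollary~\ref{limit} shows that the constant
$1$ in \eqref{sharp} cannot be lowered when $n\le5$.

The restriction on the dimension is used only through
Lemma~\ref{spectral}. That lemma requires the largest interior
potential, $n(n+2)\kappa/4$, to be smaller than the gap $2n$ between
the first two zonal Neumann eigenvalues. This holds for all
$\kappa\le1$ exactly when $n\le5$. We do not settle the classification
for $n\ge6$, and we do not treat negative $\kappa$ or $h$.

Section~\ref{sec:symmetry} proves Theorem~\ref{symmetry}. Symmetry
comes from the moving spheres of~\cite{LZ}. The exact constant in
\eqref{sharp} comes from a maximum principle on the hyperbolic
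half-plane for an eigenvalue of the tensor of Obata~\cite{Obata}. It
compares the gradient with that of a bubble; Wei and Yang~\cite{WY}
proved a comparison of this kind for the planar cubic Schr\"odinger
equation.

Section~\ref{sec:planar} shows that $(m,m')$ at one time determines the
solution. We combine an Agmon identity with a frequency inequality of
the type used by Smith~\cite{Smith}; see Mielke~\cite{Mielke} for
related reductions in strips. A weighted decomposition into a first
mode and its complement is also central in~\cite{JLX,Bogo}. Here the
interior and boundary potentials must be estimated together, and this
is where \eqref{sharp} is needed.

Sections~\ref{sec:family} and~\ref{sec:completion} finish the proof.
The scheme of determining a solution by two numbers and parametrizing
periodic orbits by their minimum appears in~\cite{FK,HJZZ} for ordinary
differential equations. Our reflection and continuation steps follow
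Bogo~\cite{Bogo}.

\section{Axial symmetry and the sharp upper bound}\label{sec:symmetry}

In this section $n\ge3$ is arbitrary. We first obtain symmetry and a
rough bound, and then improve the bound to \eqref{sharp}.

\subsection{Moving spheres}

Extend $u$ evenly in $x_n$, and let $\sigma$ be surface measure on
$\{x_n=0\}$. Then
\[
 -\Delta u=\mathcal F(u):=f(u)\dd x+2g(u)\dd\sigma
 \qquad\text{in }\R^n\setminus\{0\}.
\]
For a ball $B=B_r(\xi)$, denote the Kelvin transform by
\[
 u^B(x)=\Bigl(\frac r{|x-\xi|}\Bigr)^{n-2}
 u\Bigl(\xi+\frac{r^2(x-\xi)}{|x-\xi|^2}\Bigr).
\]

\begin{lemma}\label{spheres}
Let $u$ be singular. Suppose that either $\xi_n=0$ and $r<|\xi|$, or
$r<\xi_n$. Then $u\le u^B$ in $B$.
\end{lemma}

\begin{proof}
Remove from $B$ its center and the image of the origin. In the
remaining set, $-\Delta u^B\ge\mathcal F(u^B)$. In the first case this
is an equality. In the second case the difference is a nonzero measure
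carried by the image of $\{x_n=0\}$.

The function $z=(u-u^B)_+$ is bounded in $B$ and vanishes on
$\partial B$. Test with $z$, cutting off the two removed points, which
have zero capacity. This gives $z\in H^1_0(B)$ and
\[
 \int_B|\nabla z|^2\dd x\le C\int_Bz^2\,(\mathrm dx+\mathrm d\sigma),
\]
where $C$ depends only on $\sup_Bu$. By the H\"older, Sobolev and trace
inequalities, $z=0$ whenever $\{z>0\}$ has small
$(\mathrm dx+\mathrm d\sigma)$-measure. In particular the assertion
holds for small $r$.

Suppose that it holds up to an admissible radius $\bar r$. At that
radius $u^B-u$ is nonnegative and superharmonic, so it is positive or
identically zero. It cannot vanish in the second case, because of the
extra measure. In the first case, $u\equiv u^B$ would make $u$ bounded
near the origin. Hence it is positive. By pointwise convergence, the
measure of $\{z>0\}$ tends to zero as $r\downarrow\bar r$, and the
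assertion persists beyond $\bar r$.
\end{proof}

\begin{lemma}\label{rough}
If $u$ is singular, then $v$ is zonal and bounded.
\end{lemma}

\begin{proof}
Differentiating the inequality of Lemma~\ref{spheres} at $\partial B$
gives
\begin{equation}\label{tangent}
 (x-\xi)\cdot\nabla u(x)+\nu u(x)\ge0
 \qquad(x\in\partial B,\ x_n\ge0).
\end{equation}
Take $\xi=Re$ with $e\in\partial\R^n_+$, and let $R\to\infty$. We get
$e\cdot\nabla u\le0$ when $x\cdot e>0$, and by continuity when
$x\cdot e=0$. Thus $u$ depends only on $(|x'|,x_n)$.

For $x_n>0$, the choice $\xi=x+Re_n$ gives $\partial_nu\le0$. The
choices $|\xi-x|=x_n/3$ give $|\nabla\log u|\le3\nu/x_n$. So $u$ is
comparable to $u(x)$ on $B_{x_n/2}(x)$, and the Green function of this
ball yields $u(x)\ge cx_n^2f(cu(x))$. Therefore $u\le Cx_n^{-\nu}$.

For $x_n=0$, boundary centers with $|\xi-x|=|x|/3$ give
$|\nabla_{x'}\log u|\le3\nu/|x|$. The same argument with the measure
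$2g(u)\dd\sigma$ yields $u(x)\ge c|x|g(cu(x))$, that is,
$u(x',0)\le C|x'|^{-\nu}$. Since $\partial_nu\le0$, the two bounds
imply $u\le C|x|^{-\nu}$.
\end{proof}

A bounded positive solution of \eqref{cyl} solves a linear Robin
problem with bounded coefficients. The Harnack and Schauder estimates
give
\begin{equation}\label{harnack}
 |\nabla^j\log v|\le C_j\qquad(j\ge1),
\end{equation}
with constants depending only on $n$, $j$ and an upper bound for $v$.

\subsection{A gradient estimate}

For a zonal solution put
\[
 w=v^{-1/\nu},\qquad a=w+\cot\beta\,w_\beta,\qquad
 \gamma=-\frac{w_\beta}{\sin\beta}.
\]
These functions are smooth up to the axis $\beta=0$. At $\beta=\pi/2$
we have $a=w$ and $\gamma=h$.

\begin{proposition}\label{gradient}
Every bounded positive zonal solution of \eqref{cyl} satisfies
\begin{equation}\label{grad}
 a^2\ge w_t^2+\gamma^2+\kappa.
\end{equation}
\end{proposition}

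\begin{proof}
\step{Step 1: An identity on the hyperbolic half-plane.}
Define $s\ge0$ by $\tanh s=\cos\beta$. In this proof, derivatives refer
to the metric
\[
 g_{\mathbb H}=\frac{\mathrm dt^2+\mathrm d\beta^2}{\sin^2\beta}
 =\cosh^2s\dd t^2+\mathrm ds^2.
\]
It has curvature $-1$, and $\{s=0\}$ is a geodesic. Set
\[
 W=\frac w{\sin\beta},\qquad
 \mu=\frac{W^2-|\nabla W|^2-\kappa}{2W},\qquad
 E=\nabla^2W-(W-\mu)g_{\mathbb H}.
\]
Then $2W\mu=a^2-w_t^2-\gamma^2-\kappa$, so we must prove $\mu\ge0$.

The metric $W^{-2}(g_{\mathbb H}+g_{\mathbb S^{n-2}})$ has scalar
curvature $n(n-1)\kappa$, while the product metric has scalar curvature
$(n-1)(n-4)$. Hence \eqref{cyl} is equivalent to
\[
 \Delta W=2W-n\mu,\qquad W_s=h\ \text{ at }s=0.
\]
The definition of $\mu$ and the identity
$\operatorname{div}\nabla^2W=\nabla\Delta W-\nabla W$ give
\begin{equation}\label{Eid}
 \operatorname{tr}E=-(n-2)\mu,\qquad W\nabla\mu=-E\nabla W,\qquad
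 \operatorname{div}E=-(n-1)\nabla\mu.
\end{equation}
Let $\cM=\Delta-(n-2)\nabla\log W\cdot\nabla-(n-2)$. Taking the
divergence of the second identity, and computing $\cM W$ directly, we
obtain
\begin{equation}\label{Mid}
 \cM\mu=-\frac{|E|^2+(n-2)\mu^2}W,\qquad
 \cM W=(6-2n)W+(n-4)\mu+\frac{(n-2)\kappa}W.
\end{equation}

\step{Step 2: Localization.}
The function $W$ is bounded away from zero. By \eqref{harnack},
\[
 |\nabla\log W|^2=\sin^2\beta\,(\log w)_t^2
   +\bigl(\cos\beta-\sin\beta\,(\log w)_\beta\bigr)^2
\]
is bounded, and it tends to $1$ uniformly as $\beta\to0$. Along points
where $v\to0$, normalized translates of $v$ subconverge to a positive
solution of the linear Neumann problem. By reflection and the theorems
of B\^ocher and Liouville, this solution is $Ae^{\nu t}+Be^{-\nu t}$
with $A,B\ge0$. At such points, therefore, $(\log w)_\beta\to0$ and
$\limsup|(\log w)_t|\le1$. It follows that
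\begin{equation}\label{far}
 \liminf_{W\to\infty}\mu/W\ge0.
\end{equation}

Since $\cM(\tanh s)$ is bounded, we may fix $K\ge2$ so large that
\[
 \eta:=W+K-2\tanh s\ge W,\qquad \cM\eta\le(n-4)\mu-1.
\]
Suppose that $\delta:=\sup(-\mu/\eta)>0$. By \eqref{far}, $W$ is
bounded along a maximizing sequence. We translate in $t$ and pass to a
limit, which preserves all these inequalities. We may thus assume that
$\Phi=\mu+\delta\eta\ge0$ vanishes at a point $q$.

\step{Step 3: Exclusion of the contact point.}
If $q$ is interior, then \eqref{Mid} gives at $q$
\[
 0\le\cM\Phi\le-\frac{(n-2)\mu^2}W+\delta(n-4)\mu-\delta.
\]
Since $\mu(q)=-\delta\eta\le-\delta W$, the right side is negative for
every $n\ge3$.

Let $q$ lie on $\{s=0\}$, and put $\tilde E=E-\delta Wg_{\mathbb H}$.
On this line $\tilde E_{ts}=W_{ts}=0$, so \eqref{Eid} gives
\[
 W\Phi_t=-\tilde E_{tt}W_t,\qquad
 \Phi_s=-\frac hW\tilde E_{ss}-2\delta.
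\]
We claim that $\tilde E_{tt}(q)\le0$. This is clear if $W_t(q)\ne0$. If
$W_t(q)=0$, it follows from
\[
 0\le W\Phi_{tt}=-\tilde E_{tt}W_{tt},\qquad
 W_{tt}=\tilde E_{tt}+(1+\delta)W-\mu>\tilde E_{tt}.
\]
Consequently, at $q$,
\[
 \tilde E_{ss}=-(n-2)\mu-2\delta W-\tilde E_{tt}\ge-\delta W,
 \qquad \Phi_s\le\delta(h-2)<0.
\]
This is impossible at a minimum. Hence $\mu\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetry}]
By Lemma~\ref{rough}, Proposition~\ref{gradient} applies. At
$\beta=\pi/2$ it gives $w^2\ge h^2+\kappa=1$. It remains to prove
$\gamma\ge0$, for then $w\ge1$ everywhere.

The spherical means of the even extension of $u$ are nonincreasing in
the radius. By \eqref{harnack} and unboundedness, $u\to\infty$ at the
origin. The Kelvin transform in the unit sphere, which corresponds to
$v(-t,\theta)$, is singular too; otherwise it would be a bubble, and so
would $u$. Therefore
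\begin{equation}\label{slow}
 e^{-|t|}w\to0\qquad\text{uniformly as }|t|\to\infty.
\end{equation}

By \eqref{grad}, $a$ never vanishes, so $a>|w_t|$. Let
$\psi_\pm=e^{\mp t}(a\pm w_t)$. The three functions
\[
 \theta_1\frac vw\psi_+,\qquad \theta_1\frac vw\psi_-,\qquad
 \theta_1\frac vw\gamma
\]
solve the linearized interior equation. Up to constants, the first is
$|x|^\nu\partial_1u$, the second is its analogue for the Kelvin
transform, and the third comes from rotation in the $(x_1,x_n)$ plane.
For zonal $k$,
\[
 \Delta_\theta(\theta_1k)
 =\theta_1\bigl(k_{\beta\beta}+n\cot\beta\,k_\beta-(n-1)k\bigr).
\]
Hence $\gamma/(\psi_++\psi_-)$, viewed as a zonal function on
$\R\times\mathbb S^{n+1}_+$, solves an elliptic equation with smooth
coefficients and no zero-order term. It is positive on the boundary.
Also, \eqref{grad} gives
\[
 \psi_++\psi_-\ge e^{|t|}(a-|w_t|)
 \ge e^{|t|}\frac{\gamma^2+\kappa}{2a}
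 \ge e^{|t|}\frac{\sqrt\kappa\,|\gamma|}a,
\]
and $a\le Cw$ by \eqref{harnack}. By \eqref{slow}, the quotient tends
to zero as $|t|\to\infty$. The maximum principle gives $\gamma\ge0$.
\end{proof}

\section{Planar reduction of the cylindrical flow}\label{sec:planar}

From now on $3\le n\le5$. Let $\K$ be the set of zonal solutions of
\eqref{cyl} with $0\le v\le1$. Its nonzero elements are positive. It is
compact under local smooth convergence, and by Theorem~\ref{symmetry}
it contains every singular solution.

The difference of two elements of $\K$ solves
\begin{equation}\label{linear}
 -z_{tt}-\Delta_\theta z+\nu^2z=V(t,\beta)z,\qquad
 z_\beta=b(t)z\ \text{ at }\beta=\pi/2,
\end{equation}
with
\begin{equation}\label{sector}
 0\le V\le V_*:=\frac{n(n+2)}4(1-h^2),\qquad 0\le b\le b_*:=\frac{nh}2.
\end{equation}
The same is true of a \emph{Jacobi field} along $v\in\K$, by which we
mean a zonal solution of \eqref{linear} with $V=f'(v)$ and $b=g'(v)$.

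\subsection{A spectral inequality}

We use the norm and inner product of
$L^2((0,\pi/2),\sin^{n-2}\beta\dd\beta)$. The zonal Neumann
eigenfunctions of $-\Delta_\theta+\nu^2$ are the normalized Gegenbauer
polynomials $e_j$ of degree $2j$ in $\cos\beta$, with eigenvalues
$(2j+\nu)^2$. In particular, $e_0$ is constant. Write
$y_j=\langle y,e_j\rangle$. The standard formulas for these polynomials
give
\[
 c_j:=e_j(\pi/2)^2=
 \frac{2(2j+\nu)\Gamma(j+\nu)\Gamma(j+\frac12)}
      {\pi\,j!\,\Gamma(j+\nu+\frac12)}.
\]
We have $c_j\to4/\pi$, and $c_{j+1}-c_j$ has the sign of $1-\nu$.
Choose $\lambda>\nu$ as in the table below, and set
\[
 \ell=\sqrt{\lambda^2-\nu^2},\qquad d_0=4\lambda(\lambda+\ell),\qquad
 d_j=(2j+\nu)^2-\lambda^2\quad(j\ge1).
\]
\[
\begin{array}{c|ccccc}
 n&\lambda^2&d_0&c_0&c_1&c_2\\ \hline
 3&16/15&8&1&5/4&81/64\\
 4&9/5&12&4/\pi&4/\pi&4/\pi\\
 5&441/160&63/4&3/2&21/16&165/128
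\end{array}
\]
In each case $d_j>n(n+2)/4$ for all $j$, and $c_j<1.29$ for $j\ge2$.

\begin{lemma}\label{spectral}
There is $\vartheta<1$ such that every zonal $y\in H^1(\Sp)$ satisfies
\begin{equation}\label{form}
 V_*\|y\|^2+b_*y(\pi/2)^2\le\vartheta\sum_{j\ge0}d_jy_j^2.
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
 b_*y(\pi/2)^2\le\Sigma\sum_j(d_j-V_*)y_j^2,\qquad
 \Sigma:=\sum_j\frac{b_*c_j}{d_j-V_*}.
\]
Since $\min_j d_j>V_*$, it suffices to prove $\Sigma<1$. We bound tails
by convexity: if $\rho=2J-1+\nu>\alpha>0$, then
\begin{equation}\label{tail}
 \sum_{j\ge J}\frac1{(2j+\nu)^2-\alpha^2}
 \le\frac1{4\alpha}\log\frac{\rho+\alpha}{\rho-\alpha}.
\end{equation}

\step{The case $n=3$.}
For $j\ne1$ we have $d_j\ge15/2$, so $h/(d_j-V_*)\le1/d_j$. For $j=1$,
\[
 \frac{c_1h}{d_1-V_*}=\frac{5h/4}{43/30+15h^2/4}<0.27.
\]
By \eqref{tail}, $\sum_{j\ge2}c_j/d_j<0.19$. Hence
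$\Sigma<\frac32(\frac18+0.27+0.19)<1$.

\step{The case $n=4$.}
Using \eqref{tail} with $J=3$, we find
$\sum_{j\ge2}((2j+1)^2-7.8)^{-1}<0.149$. Thus
\[
 \Sigma\le\frac8\pi\Bigl(\frac1{12}+\frac h{1.2+6h^2}+0.149h\Bigr).
\]
The middle term is below $0.187$ for all $h$, and below $0.159$ for
$h\ge0.8$. So the last two terms add up to less than $0.308$, and
$\Sigma<0.997$.

\step{The case $n=5$.}
Using \eqref{tail} with $J=3$, we find $\Sigma\le\Theta(h)+\Xi(h)$,
where
\[
 \Theta(h)=\frac{0.375\,h}{0.085+h^2},\qquad
 \Xi(h)=\frac{3h}{7(0.8+h^2)}+\frac{0.37\,h}{2.14+h^2}+0.276\,h.
\]
The function $\Xi$ is concave on $[0,1]$. Its tangents at $0.5$ and
$0.8$ give
\[
 \Xi\le L_1:=0.114+0.613h,\qquad \Xi\le L_2:=0.261+0.381h.
\]
The function $\Theta$ is concave on $[0,h_0]$ and convex on $[h_0,1]$,
where $h_0=\sqrt{0.255}$. On the first interval its tangent at $0.5$
gives $\Theta\le0.836-0.551h$, so $\Theta+L_1<0.982$ there. Finally,
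\[
 (\Theta+L_1)(2/3)<0.995,\qquad
 (\Theta+L_2)(2/3)<0.988,\qquad (\Theta+L_2)(1)<0.988.
\]
Convexity on $[h_0,2/3]$ and on $[2/3,1]$ gives $\Sigma<1$.
\end{proof}

\subsection{Uniqueness from two data}

\begin{proposition}\label{cone}
Assume \eqref{sector}. If $z$ is a zonal weak solution of
\eqref{linear} and $e^{-\lambda|t|}z\in H^1(\R\times\Sp)$, then
\begin{equation}\label{weighted}
 \|e^{-\lambda|t|}z\|_{H^1}\le C\bigl(|z_0(0)|+|z_0'(0)|\bigr),
\end{equation}
where $C$ depends only on $n$ and $h$.
\end{proposition}

\begin{proof}
Put $y=e^{-\lambda|t|}z$ and
\[
 \phi=Vy,\qquad \chi=b\,y(\cdot,\pi/2),\qquad
 R_j=\langle\phi,e_j\rangle+\chi\,e_j(\pi/2).
\]
Then $-z_j''+(2j+\nu)^2z_j=e^{\lambda|t|}R_j$. Define
$N=\int_\R(\|\phi\|^2/V_*+\chi^2/b_*)\dd t$. By \eqref{sector} and the
dual form of \eqref{form},
\begin{equation}\label{two}
 N\le\sum_j\int_\R R_jy_j,\qquad
 \sum_j\frac1{d_j}\int_\R R_j^2\le\vartheta N.
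\end{equation}

For $j\ge1$, test the equation for $z_j$ with $e^{-2\lambda|t|}z_j$.
This gives
\begin{equation}\label{high}
 \int_\R\bigl(y_j'^2+d_jy_j^2\bigr)=\int_\R R_jy_j,
 \qquad\text{hence}\qquad
 \int_\R R_jy_j\le\frac1{d_j}\int_\R R_j^2.
\end{equation}

For $j=0$, write $y_0=\tilde y+r$, with
\[
 r=e^{-\lambda|t|}
 \bigl(z_0(0)\cosh\nu t+\nu^{-1}z_0'(0)\sinh\nu t\bigr).
\]
On $t>0$, the function $\tilde y$ solves
$\tilde y''+2\lambda\tilde y'+\ell^2\tilde y=-R_0$ with zero initial
data. Both characteristic roots are negative. Thus the extension of
$\tilde y|_{t>0}$ by zero lies in $H^2(\R)$, with norm at most
$C\|R_0\|_{L^2}$. Plancherel's theorem and the identity
\[
 (\xi^2-\ell^2)^2+4\lambda^2\xi^2-d_0(\xi^2-\ell^2)
 =(\xi^2-\ell^2-2\lambda\ell)^2
\]
give $\int_0^\infty R_0\tilde y\le d_0^{-1}\int_0^\infty R_0^2$. The
half-line $t<0$ is treated by reflection.

Adding these estimates and using \eqref{two}, we obtain
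\[
 N\le\vartheta N+\int_\R R_0r\le\vartheta N+C\sqrt N\,\|r\|_{L^2}.
\]
So $N\le C\|r\|_{L^2}^2$. Now \eqref{high} and the bound for $\tilde y$
give \eqref{weighted}.
\end{proof}

The coefficient $z_0$ is a fixed multiple of the mean of $z$. The
proposition therefore has the following consequences.

\begin{corollary}\label{unique}
Let $v\in\K$ and $t_0\in\R$.
\begin{enumerate}
\item The pair $(m(t_0),m'(t_0))$ determines $v$ within $\K$.
\item A Jacobi field of polynomial growth vanishes if its mean has a
double zero.
\item If $m'(t_0)=0$, then $v$ is even about $t_0$. If in addition
$m''(t_0)=0$, then $v$ is independent of $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertions (i) and (ii) follow from Proposition~\ref{cone} and local
gradient estimates. For (iii), apply (i) to $v$ and its reflection, and
apply (ii) to $v_t$.
\end{proof}

\section{The global Delaunay family}\label{sec:family}

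We identify the equilibrium, show that oscillation forces periodicity,
and continue the periodic solutions through all necksizes.

\subsection{The cylindrical solution}

\begin{lemma}\label{equilibrium}
There is exactly one positive solution $v_*$ independent of $t$, and
$H_*<0$. The linearization at $v_*$ on $\Sp$ has one negative zonal
eigenvalue $-\omega^2$. All its other zonal eigenvalues are positive.
\end{lemma}

\begin{proof}
Both exponents are subcritical on the $(n-1)$-dimensional hemisphere.
Minimization on the Nehari manifold therefore gives a positive
solution. Every positive solution independent of $t$ corresponds to a
singular $u$, so it belongs to $\K$.

Let $V$ and $b$ be independent of $t$ and satisfy \eqref{sector}. By
\eqref{form}, the quadratic form of $-\Delta_\theta+\nu^2-V$ with Robin
coefficient $b$ is positive definite on $\{y_0=0\}$. Hence its second
zonal eigenvalue is positive. The difference of two distinct solutions
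$v_1,v_2$ would thus be a first eigenfunction, and would have one sign.
This contradicts
\[
 \int_{\Sp}\bigl(f(v_1)v_2-f(v_2)v_1\bigr)
 +\int_{\partial\Sp}\bigl(g(v_1)v_2-g(v_2)v_1\bigr)=0.
\]
Testing the linearization with $v_*$ shows that its first eigenvalue is
negative. Testing the equation with $v_*$ gives $H_*<0$, since
$2F(s)<sf(s)$ and $2G(s)<sg(s)$ for $s>0$.
\end{proof}

We denote the positive first eigenfunction by $\varphi$.

\subsection{A criterion for periodicity}

\begin{proposition}\label{periodic}
Let $v\in\K\setminus\{0,v_*\}$. Then either $m(t)\to0$ as
$t\to-\infty$, or $v$ is periodic and $m$ has exactly two critical
points per least period.
\end{proposition}

\begin{proof}
By Corollary~\ref{unique}, the critical points of $m$ are
nondegenerate. If there are at least two, choose consecutive ones
$t_1<t_2$. Then $v$ is even about both, and $m$ is strictly monotone
between them. So $v$ has least period $2(t_2-t_1)$.

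Otherwise $m$ is strictly monotone near $-\infty$. Choose
$t_k\to-\infty$ such that $v(\cdot+t_k)$ converges in $\K$. The limit
has constant mean. By Corollary~\ref{unique}(iii), it is $0$ or $v_*$.

Suppose that it is $v_*$, and set
\[
 z^k=\frac{v(\cdot+t_k)-v_*}{|m(t_k)-m_*|+|m'(t_k)|}.
\]
By \eqref{weighted} and local elliptic estimates, a subsequence
converges locally in $C^1$ to a nonzero Jacobi field $z$ along $v_*$,
with $e^{-\lambda|t|}z\in H^1$. Since $m$ is eventually monotone, the
mean of $z$ does not change sign. But the fields
$\varphi(\beta)(A\cos\omega t+B\sin\omega t)$ realize all values of
$(z_0(0),z_0'(0))$. By Proposition~\ref{cone}, $z$ is one of them, so
its mean changes sign. This contradiction shows that $m(t)\to0$.
\end{proof}

\subsection{Continuation in the necksize}

\begin{proposition}\label{family}
The necksizes of positive periodic solutions that depend on $t$ are
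exactly the numbers $\eps\in(0,m_*)$. The solution $v_\eps$ with
$m(0)=\min m=\eps$ is unique, and assertion \textup{(iv)} of
Theorem~\ref{classification} holds.
\end{proposition}

\begin{proof}
Positive periodic solutions are singular, so they lie in $\K$. Let $S$
be the set of necksizes in question. By Corollary~\ref{unique}(i),
$v_\eps$ is unique for $\eps\in S$, and
$S\subset(0,1]\setminus\{m_*\}$.

\step{Step 1: The set $S$ is open.}
Let $v=v_\eps$ and $T=T_\eps$. Write $v(t,\beta)=\hat v(t/T,\beta)$,
and work with zonal $C^{2,1/2}$ functions that are even and
$1$-periodic in the first variable. Regard $(\hat v,T)$ as unknown,
subject to the rescaled problem \eqref{cyl} and the condition
$m(0)=\eps$. The linearized system is Fredholm of index zero. An
element $(\dot v,\dot T)$ of its kernel gives the Jacobi field
\begin{equation}\label{Z}
 Z=\dot v(t/T,\beta)-(\dot T/T)\,t\,v_t.
\end{equation}
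It is even, grows at most linearly, and has mean zero at $t=0$. By
Corollary~\ref{unique}(ii), $Z=0$. Since $v_t\not\equiv0$, it follows
that $\dot T=0$ and $\dot v=0$.

The implicit function theorem now gives a smooth family of positive
periodic solutions for nearby values of $\eps$. The two nondegenerate
critical points of $m$ persist. Hence the minimum remains at $t=0$, and
$T$ remains the least period.

\step{Step 2: The set $S$ equals $(0,m_*)$.}
Let $\eps_k\in S$ tend to $\eps\notin\{0,m_*\}$. A subsequence of
$v_{\eps_k}$ converges to an element of $\K$ with $m\ge m(0)=\eps$. It
is periodic by Proposition~\ref{periodic}. Thus $S$ is open and closed
in $(0,\infty)\setminus\{m_*\}$. Being bounded, it is empty or equal to
$(0,m_*)$.

By Lemma~\ref{equilibrium}, the even zonal kernel at $v_*$ with period
$2\pi/\omega$ is spanned by $\varphi\cos\omega t$. The corresponding
eigenvalue $(2\pi/T)^2-\omega^2$ crosses zero transversally. The
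Crandall--Rabinowitz theorem~\cite{CR} gives a curve of periodic
solutions issuing from $v_*$, whose least periods tend to
$2\pi/\omega$. Therefore $S=(0,m_*)$. The necksizes along this curve
fill an interval with right endpoint $m_*$. By uniqueness,
\[
 T_\eps\to2\pi/\omega,\qquad H(\eps)\to H_*\qquad(\eps\uparrow m_*).
\]

\step{Step 3: Small necksizes.}
Averaging \eqref{cyl} and using \eqref{harnack}, we get, uniformly on
$\K$,
\begin{equation}\label{mean}
 0\le\nu^2m-m''\le Cm^{1+1/\nu},\qquad |m'|\le Cm.
\end{equation}
At a maximum of $m$, the first estimate gives $m\ge c>0$. The second
then gives $T_\eps\ge c\log(c/\eps)\to\infty$ as $\eps\downarrow0$.
Evaluating $\cH$ at $t=0$ and using \eqref{harnack}, we also find
$H(\eps)=O(\eps^2)$.

\step{Step 4: Monotonicity of the Hamiltonian.}
Let $Y=\partial_tv_\eps$ and $Z=\partial_\eps v_\eps$. As in \eqref{Z},
$Z=P+ctY$, where $P$ is even and periodic and $c$ is a constant. Also
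$Z\ne0$, since its mean at $t=0$ is $1$. Differentiating $\cH$ in
$\eps$ and averaging over a period gives
\[
 H'(\eps)=\int_{\Sp}(YZ_t-Y_tZ)
 =\frac1{T_\eps}\int_0^{T_\eps}\!\!\int_{\Sp}(2P_t+cY)Y.
\]
Let $\cL$ be the linearized operator, with its Robin condition. Since
$m''(0)\ne0$, Corollary~\ref{unique}(ii) shows that every odd Jacobi
field of polynomial growth is a multiple of $Y$.

If $H'(\eps)=0$, the Fredholm alternative therefore provides an odd
periodic zonal function $Q$ with $\cL Q=2P_t+cY$. From
$\cL P=2cY_t$ we obtain
\[
 \cL\bigl(Q+tP+\tfrac c2t^2Y\bigr)=0.
\]
This odd field must be a multiple of $Y$, and hence bounded. That
forces $c=0$ and $P=0$, contrary to $Z\ne0$. So $H'$ never vanishes.
The limits in Steps 2 and 3 show that $H'<0$ and that the range of $H$
is $(H_*,0)$.
\end{proof}

\section{Removability and completion of the classification}
\label{sec:completion}

It remains to exclude the first alternative of
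Proposition~\ref{periodic} for singular solutions.

\begin{lemma}\label{removable}
If $v\in\K$ and $m(t)\to0$ as $t\to-\infty$, then $u=|x|^{-\nu}v$ is
bounded near the origin.
\end{lemma}

\begin{proof}
Choose $\alpha<\nu$ with $\alpha(1+1/\nu)>\nu$. By \eqref{mean},
$m''\ge\alpha^2m$ near $-\infty$. The maximum principle gives
$m=O(e^{\alpha t})$. Hence
\[
 m''-\nu^2m=O\bigl(e^{\alpha(1+1/\nu)t}\bigr).
\]
Variation of constants and the boundedness of $m$ give
$m=O(e^{\nu t})$. Since $v\le Cm$ by \eqref{harnack}, $u$ is bounded
near the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
Assertion (i) is Lemma~\ref{equilibrium}. Let $u$ be singular. By
Theorem~\ref{symmetry}, $v\in\K$. By Proposition~\ref{periodic} and
Lemma~\ref{removable}, $v$ is $v_*$ or is periodic. In the latter case,
Proposition~\ref{family} identifies it with a translate of some
$v_\eps$. Conversely, all these profiles have a positive lower bound,
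so they give singular solutions. This proves (iii).

Any positive solution of \eqref{cyl} with $\min m>0$ is singular, and
thus lies in $\K$. Assertions (ii) and (iv) now follow from
Corollary~\ref{unique} and Propositions~\ref{periodic}
and~\ref{family}.
\end{proof}

\begin{corollary}\label{limit}
Let $3\le n\le5$. As $\eps\downarrow0$,
\[
 v_\eps(t+T_\eps/2,\beta)\longrightarrow(\cosh t+h\cos\beta)^{-\nu}
\]
locally uniformly. In particular, the constant in \eqref{sharp} is
optimal.
\end{corollary}

\begin{proof}
By Step 3 in the proof of Proposition~\ref{family}, every subsequential
limit in $\K$ is positive and has $\cH=0$. It is also even in $t$.
Singular solutions have negative Hamiltonian, so the limit is a bubble
\eqref{bubble}. Axial symmetry gives $\xi=0$, and evenness gives
$\varrho=1$. This is the stated profile, whose maximum is $1$.
\end{proof}

\end{document}
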